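\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\Var}{Var}

\title{A short proof that Ramsey graphs induce subgraphs\\ of quadratically many sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph on $n$ vertices is \emph{$C$-Ramsey} if all its cliques and independent sets have fewer than $C\log_2 n$ vertices. Kwan and Sudakov proved that the edge counts of the induced subgraphs of such a graph take $\Omega(n^2)$ different values, as conjectured by Narayanan, Sahasrabudhe and Tomon. We give a short, elementary proof of this theorem, based on estimating how often two overlapping random vertex sets span equally many edges. The only results we quote are Sperner's theorem and the Erd\H os--Szemer\'edi bound on the density of a Ramsey graph.
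\end{abstract}

\section{Introduction}

Cliques and independent sets are together known as \emph{homogeneous} sets. Erd\H os and Szekeres \cite{ES35} showed that a graph on $n$ vertices always contains a homogeneous set of size at least $\frac12\log_2 n$, and Erd\H os \cite{Erd47} showed that in a random graph the largest one is bigger by only a constant factor. An $n$-vertex graph is called \emph{$C$-Ramsey} if each of its homogeneous sets has size less than $C\log_2 n$.

This condition alone forces a graph to share many features of a random graph. Its density is bounded away from $0$ and $1$ (Erd\H os and Szemer\'edi \cite{ES72}), it contains induced copies of all graphs of small logarithmic order (Pr\"omel and R\"odl \cite{PR99}), it has exponentially many non-isomorphic induced subgraphs (Shelah \cite{She98}), and one of them has $\Omega(\sqrt n)$ distinct degrees (Bukh and Sudakov \cite{BS07}). Our subject is the set
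\[
\Phi(G)=\{e(G[S]):S\subseteq V(G)\}.
\]
Erd\H os and McKay \cite{Erd92} conjectured that, for a $C$-Ramsey graph, this set contains all non-negative integers up to $\delta n^2$, where $\delta=\delta(C)>0$. Narayanan, Sahasrabudhe and Tomon \cite{NST} proved that $|\Phi(G)|\ge n^{2-o(1)}$ and conjectured a quadratic bound, which was established by Kwan and Sudakov \cite{KS}.

\begin{thm}\label{thm:main}
For every $C>0$ there is $c>0$ such that $|\Phi(G)|\ge cn^2$ whenever $G$ is a $C$-Ramsey graph on $n$ vertices.
\end{thm}

Kwan, Sah, Sauermann and Sawhney \cite{KSSS} later proved the Erd\H os--McKay conjecture itself, and with it Theorem~\ref{thm:main}, by a much longer argument involving Fourier analysis, Gaussian quadratic forms and low-rank approximation. Bipartite analogues were obtained by Baksys and Chen \cite{BC} and by Long and Ploscaru \cite{LP}, who follow the general strategy of \cite{NST,KS}. The purpose of this paper is to give a short proof of Theorem~\ref{thm:main}, in which the multi-stage construction of \cite{KS} is replaced by one second moment calculation.

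\subsection{Notation and basic definitions}

Throughout, $G$ is a $C$-Ramsey graph on a set $V$ of $n$ vertices. Since $0\in\Phi(G)$, we may assume that $n$ is large in terms of $C$. The constants implicit in $O(\cdot)$ and $\Omega(\cdot)$ depend only on $C$.

We write $e(S)$ for the number of edges inside a set $S$, and $d(S)=e(S)/\binom{|S|}{2}$ for its density. For disjoint sets $S$ and $W$, the number of edges joining them is $e(S,W)$. The neighbourhood of a vertex $v$ is $N(v)$, and we put $N_W(v)=N(v)\cap W$ and $d_W(v)=|N_W(v)|$. A \emph{random subset} of a finite set is always chosen uniformly among all its subsets.

\section{Ideas of the proof and previous work}

As in \cite{NST,KS}, it is enough to find many sizes in each of $\Omega(\sqrt n)$ disjoint intervals of length $O(n^{3/2})$. Kwan and Sudakov construct $\Omega(n^{3/2})$ sizes in each interval by modifying a random vertex set in three ways, which move the edge count on the scales $n$, $\sqrt n$ and $1$. Most of their work goes into making these modifications compatible. They need a supply of vertices, or of pairs of vertices, with similar degrees and dissimilar neighbourhoods. This leads to a star-or-matching dichotomy and a notion of diversity for pairs. They then use two rounds of sampling, and must show that the spacing obtained in the first round survives the second.

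None of these steps is needed here. We take two disjoint sets $A,B$ of linear size and independent random subsets $Z,Z'\subseteq A$ and $U\subseteq B$. We show that, once atypical outcomes are discarded, the \emph{collision} $e(U\cup Z)=e(U\cup Z')$ has probability $O(n^{-3/2})$. By the Cauchy--Schwarz inequality, $e(U\cup Z)$ must then take $\Omega(n^{3/2})$ values.

The two sets share $U$ so that the difference
\[
e(U\cup Z)-e(U\cup Z')=e(Z)-e(Z')+\sum_{u\in U}\bigl(d_Z(u)-d_{Z'}(u)\bigr)
\]
is linear in $U$. For a collision between typical outcomes, the mean of this difference given $Z$ and $Z'$ must be $O(n)$ in absolute value, which happens with probability $O(n^{-1/2})$. Moreover, two of the coefficients $d_Z(u)-d_{Z'}(u)$ usually coincide with probability only $O(n^{-1/2})$, as in Bukh and Sudakov's count of equal degrees \cite{BS07}. By an inequality of Hal\'asz \cite{Hal77}, a linear form with so few repeated coefficients takes any given value with probability $O(1/n)$. The product of these two probabilities is the bound we want. The required case of Hal\'asz's inequality follows from Sperner's theorem in a few lines.

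Resampling some of the variables to make a quadratic polynomial linear is the \emph{decoupling} trick, used by Costello, Tao and Vu \cite{CTV} for the quadratic Littlewood--Offord problem (see also \cite{Cos13}). Kwan and Sauermann \cite{KSa} combined it with Fourier analysis and a theorem of Hal\'asz to study edge counts in Ramsey graphs, addressing a question of Kwan, Sudakov and Tran \cite{KST}. They also suggested deducing Theorem~\ref{thm:main} from sharp bounds on the point probabilities of such edge counts, and these bounds were eventually proved in \cite{KSSS}. When decoupling is used directly to bound a point probability, it loses a square root. Our main observation is that there is no such loss when it is used to count values.

\section{Basic tools}

We begin with the theorem of Erd\H os and Szemer\'edi \cite{ES72}.

\begin{lem}\label{lem:ES}
For every $C>0$ there is $\eta>0$ such that all sufficiently large $C$-Ramsey graphs have density in $[\eta,1-\eta]$.
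\end{lem}

Any set of at least $\sqrt n$ vertices of $G$ induces a $2C$-Ramsey graph. We can therefore fix a positive integer $k=k(C)$ such that
\begin{equation}\label{eq:density}
3/k<d(S)<1-3/k\qquad\text{for all }S\subseteq V\text{ with }|S|\ge\sqrt n.
\end{equation}

The next lemma provides the sets $A$ and $B$. The iteration in its proof is the richness argument of \cite[Lemma~4]{KS}, which goes back to \cite{BS07,PR99,She98}. We give it in full.

\begin{lem}\label{lem:AB}
There are disjoint sets $A,B\subseteq V$ of size $\Omega(n)$, with $|A\cup B|\le n/2$, such that
\begin{enumerate}
\item $d_B(a)=\Omega(n)$ for every $a\in A$;
\item for all but $O(n^{3/2})$ pairs $(u,v)\in B^2$, each of the following sets has size $\Omega(n)$:
\[
A_1=N_A(u),\qquad A_2=N_A(v)\setminus N(u),\qquad A_3=A\setminus(N(u)\cup N(v)).
\]
\end{enumerate}
\end{lem}

\begin{proof}
Let $s=\lceil\sqrt n\rceil$. Say that a vertex $v$ \emph{splits} a set $W$ if $|W|/k\le d_W(v)\le(1-1/k)|W|$. Call a set $V'$ \emph{rich} if every $W\subseteq V'$ with $|W|\ge|V'|/(3k)$ is split by all but at most $2s$ vertices of $V'$. We first find a rich set of size $\Omega(n)$.

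Start with any set $V_0$ of $\lfloor n/2\rfloor$ vertices. If $V_i$ is not rich, there are $W,S_i\subseteq V_i$ with $|W|\ge|V_i|/(3k)$ and $|S_i|=s$ such that either $d_W(v)<|W|/k$ for all $v\in S_i$ (a \emph{sparse} step), or $d_W(v)>(1-1/k)|W|$ for all $v\in S_i$ (a \emph{dense} step). By averaging, at least half of the vertices $w\in W$ satisfy $d_{S_i}(w)\le 2s/k$ in the sparse case, and $d_{S_i}(w)\ge(1-2/k)s$ in the dense case. Let $V_{i+1}$ be the set of such vertices outside $S_i$. Then $|V_{i+1}|\ge|V_i|/(6k)-s$, so the sets $V_i$ have size $\Omega(n)$ throughout the first $2k$ steps.

Suppose that $2k$ steps are completed. Choose $k$ steps of the same kind, and let $S$ be the union of the corresponding sets $S_i$. Note that $S_j\subseteq V_{i+1}$ for $j>i$; in particular these sets are disjoint. At most a $1/k$ fraction of the pairs in $S$ lie inside a single $S_i$. In the sparse case, at most a $2/k$ fraction of the other pairs are edges, so $d(S)\le3/k$. In the dense case, similarly, $d(S)\ge1-3/k$. Both contradict \eqref{eq:density}, so the process stops at a rich set $V'\subseteq V_0$ of size $\Omega(n)$.

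Let $B$ consist of any $\lfloor|V'|/2\rfloor$ vertices of $V'$, and let $A$ consist of the vertices of $V'\setminus B$ that split $B$. Then the first property holds, and $|A|\ge|V'|/2-2s\ge|V'|/3$. All but at most $2s$ vertices $u\in B$ split $A$. For each such $u$, the set $A\setminus N(u)$ has size at least $|V'|/(3k)$, so it is split by all but at most $2s$ vertices $v\in B$. Thus, for all but at most $4sn$ pairs $(u,v)$, each of $A_1,A_2,A_3$ has size at least $|A|/k^2$.
\end{proof}

Sperner's theorem \cite{Spe28} says that an antichain of subsets of an $m$-element set has at most $\binom{m}{\lfloor m/2\rfloor}\le 2^m/\sqrt m$ members. We use it as Erd\H os \cite{Erd45} did for the Littlewood--Offord problem.

\begin{lem}\label{lem:sperner}
Let $h$ be a real function on the subsets of an $m$-element set, which increases by at least $L>0$ whenever an element is added. If $U$ is a random subset and $I$ is a closed interval of length $\ell\ge0$, then $\Pr(h(U)\in I)\le(1+\ell/L)/\sqrt m$.
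\end{lem}

\begin{proof}
Cover $I$ with at most $1+\ell/L$ half-open intervals of length $L$. The preimage of each of them under $h$ is an antichain.
\end{proof}

Our last tool is a case of Hal\'asz's inequality \cite{Hal77} (see also \cite[Corollary~7.16]{TV}). For distinct coefficients it is due to S\'ark\"ozy and Szemer\'edi \cite{SS65}, and the proof below is in the spirit of theirs. A combinatorial proof of another form of Hal\'asz's inequality appears in \cite{GHNS}.

\begin{lem}\label{lem:halasz}
Let $c_1,\dots,c_m$ be real numbers, fewer than half of which are zero, and let $R$ be the number of ordered pairs $(i,j)$ with $c_i=c_j$, including those with $i=j$. Let $X=\sum_{i\in U}c_i$ for a random subset $U\subseteq\{1,\dots,m\}$. Then $\Pr(X=x)\le34R/m^{5/2}$ for every $x$.
\end{lem}

\begin{proof}
Assume that $|c_1|\le\dots\le|c_m|$, and put $r=\lceil m/2\rceil$ and $L=|c_r|>0$. Condition on $U\cap\{1,\dots,r-1\}$ and apply Lemma~\ref{lem:sperner} to the remaining indices, exchanging the roles of $i\in U$ and $i\notin U$ when $c_i<0$. This gives
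\[
\Pr(|X-x|\le L)\le 3/\sqrt{m/2}.
\]
The bijection $U\mapsto U\triangle\{i\}$ changes $X$ by $\pm c_i$, so $\Pr(X=x)\le\Pr(|X-x|=|c_i|)$ for each $i$. If there are $q$ distinct numbers among $|c_1|,\dots,|c_r|$, then summing over them gives
\[
q\Pr(X=x)\le\Pr(|X-x|\le L).
\]
Finally, $c_1,\dots,c_r$ take at most $2q$ values, so $R\ge r^2/(2q)$ by the Cauchy--Schwarz inequality. Hence $1/q\le8R/m^2$, and the lemma follows since $24\sqrt2<34$.
\end{proof}

\section{Proof of \texorpdfstring{Theorem~\ref{thm:main}}{Theorem 1}}

Fix $A$ and $B$ as in Lemma~\ref{lem:AB}, and put $V^*=V\setminus(A\cup B)$. Let $Z,Z'\subseteq A$ and $U\subseteq B$ be independent random subsets. For $T\subseteq V^*$, write $\mu(T)=\E\, e(T\cup U\cup Z)$. The theorem follows quickly from a local statement.

\begin{lem}\label{lem:window}
For every $T\subseteq V^*$, there are $\Omega(n^{3/2})$ elements of $\Phi(G)$ within distance $n^{3/2}$ of $\mu(T)$.
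\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:main} given Lemma~\ref{lem:window}]
Let $T$ grow from $\emptyset$ to $V^*$, one vertex at a time. Each step increases $\mu(T)$ by at most $n$. The total increase is at least $e(V^*)$, which is $\Omega(n^2)$ by \eqref{eq:density}, as $|V^*|\ge n/2$. So we can choose $\Omega(\sqrt n)$ sets $T$ whose values $\mu(T)$ differ pairwise by more than $2n^{3/2}$. For these sets, Lemma~\ref{lem:window} gives disjoint subsets of $\Phi(G)$, each of size $\Omega(n^{3/2})$.
\end{proof}

From now on $T\subseteq V^*$ is fixed. Define
\[
X=e(T\cup U\cup Z),\qquad X'=e(T\cup U\cup Z'),\qquad f(Z)=e(T\cup Z)+\tfrac12e(Z,B),
\]
and let $\cN$ be the event that $|f(Z)-f(Z')|\le2n$. Note that $\cN$ does not depend on $U$. The following collision estimate is proved in Section~\ref{sec:collision}.

\begin{lem}\label{lem:collision}
$\Pr(\cN\text{ and }X=X')=O(n^{-3/2})$.
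\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:window} given Lemma~\ref{lem:collision}]
Let
\[
Y=\sum_{a\in A}\ \sum_{u\in N_B(a)}\bigl(\one_{a\in Z}-\tfrac12\bigr)\bigl(\one_{u\in U}-\tfrac12\bigr).
\]
Expanding the products, we find that
\begin{equation}\label{eq:decomposition}
X=f(Z)+g(U)+Y,
\end{equation}
where $g(U)=e(U)+e(T,U)+\frac12e(A,U)-\frac14e(A,B)$ does not depend on $Z$.

The terms of $Y$ have mean zero and are pairwise uncorrelated, so $\E Y^2=e(A,B)/16\le n^2/16$. Also, $X$ is a sum of indicator variables, one for each edge, and those of disjoint edges are independent. At most $n^3$ ordered pairs of edges intersect, so $\Var X\le n^3/4$. Call $(U,Z)$ \emph{typical} if
\[
|Y|\le n\qquad\text{and}\qquad|X-\mu(T)|\le n^{3/2}.
\]
By Chebyshev's inequality, $(U,Z)$ is typical with probability at least $1/2$.

Let $\mathcal E$ be the event that $(U,Z)$ and $(U,Z')$ are both typical and $X=X'$. By \eqref{eq:decomposition}, $\mathcal E$ implies $\cN$, so $\Pr(\mathcal E)=O(n^{-3/2})$ by Lemma~\ref{lem:collision}. On the other hand, let $M$ be the number of elements of $\Phi(G)$ within distance $n^{3/2}$ of $\mu(T)$, and put
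\[
p_x=\Pr\bigl((U,Z)\text{ is typical and }X=x\mid U\bigr).
\]
At most $M$ of the $p_x$ are nonzero. Since $Z$ and $Z'$ are independent and identically distributed given $U$, two applications of the Cauchy--Schwarz inequality give
\[
\Pr(\mathcal E)=\E\sum_xp_x^2\ge\frac1M\,\E\biggl[\Bigl(\sum_xp_x\Bigr)^2\biggr]\ge\frac1M\Pr\bigl((U,Z)\text{ is typical}\bigr)^2\ge\frac1{4M}.
\]
Therefore $M=\Omega(n^{3/2})$.
\end{proof}

\subsection{Proof of \texorpdfstring{Lemma~\ref{lem:collision}}{Lemma 7}}\label{sec:collision}

\begin{proof}
For $u\in B$ put $c_u=d_Z(u)-d_{Z'}(u)$, so that
\[
X-X'=e(T\cup Z)-e(T\cup Z')+\sum_{u\in U}c_u.
\]
Let $R$ be the number of pairs $(u,v)\in B^2$ with $c_u=c_v$, and let $\cD$ be the event that at least half of the $c_u$ are zero. Conditioning on $Z$ and $Z'$, and applying Lemma~\ref{lem:halasz} when $\cD$ fails, we obtain
\begin{equation}\label{eq:two-terms}
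\Pr(\cN\text{ and }X=X')\le O(n^{-5/2})\,\E[R\one_{\cN}]+\Pr(\cN\cap\cD).
\end{equation}

Call a pair $(u,v)\in B^2$ \emph{good} if it is not one of the $O(n^{3/2})$ exceptions in Lemma~\ref{lem:AB}. For a good pair, the sets $A_1,A_2,A_3$ of that lemma partition $A$ into parts of size $\Omega(n)$. Fix $Z'$, and reveal $Z\cap A_1$, $Z\cap A_2$ and $Z\cap A_3$ in this order. At each stage we apply Lemma~\ref{lem:sperner}, conditionally on everything revealed before.
\begin{enumerate}
\item The first stage determines $c_u$, and each vertex added to $Z\cap A_1$ increases $c_u$ by $1$. So $c_u=0$ with probability $O(n^{-1/2})$.
\item The second stage determines $c_v$, and each vertex added to $Z\cap A_2$ increases $c_v$ by $1$. So $c_v=c_u$ with conditional probability $O(n^{-1/2})$.
\item The third stage determines $f(Z)$, and each vertex $a$ added to $Z\cap A_3$ increases $f(Z)$ by at least $d_B(a)/2=\Omega(n)$. The event $\cN$ requires $f(Z)$ to lie in a given interval of length $4n$, so it has conditional probability $O(n^{-1/2})$.
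\end{enumerate}
It follows that $\Pr(\cN)=O(n^{-1/2})$, and that every good pair satisfies
\[
\Pr(\cN\text{ and }c_u=c_v)=O(n^{-1}),\qquad\Pr(\cN\text{ and }c_u=c_v=0)=O(n^{-3/2}).
\]
Summing separately over the good pairs and the exceptional pairs gives
\[
\E[R\one_{\cN}]\le n^2\cdot O(n^{-1})+O(n^{3/2})\cdot\Pr(\cN)=O(n).
\]
If $\cD$ holds, then $c_u=c_v=0$ for at least $|B|^2/4-O(n^{3/2})=\Omega(n^2)$ good pairs. Hence, by Markov's inequality,
\[
\Pr(\cN\cap\cD)\le O(n^{-2})\sum_{(u,v)\text{ good}}\Pr(\cN\text{ and }c_u=c_v=0)=O(n^{-3/2}).
\]
So both terms on the right of \eqref{eq:two-terms} are $O(n^{-3/2})$.
\end{proof}

\section{Concluding remarks}

The Ramsey property entered the proof only through \eqref{eq:density}. The threshold $\sqrt n$ there can be replaced by $K\sqrt n$ for any constant $K$, by taking $s=\lceil K\sqrt n\rceil$ in the proof of Lemma~\ref{lem:AB}. Thus an $n$-vertex graph in which every set of at least $K\sqrt n$ vertices has density in $[\eta,1-\eta]$ induces subgraphs of at least $c(K,\eta)n^2$ different sizes, where $c(K,\eta)>0$.

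Our argument counts sizes without identifying any particular one, so it does not recover the stronger results of \cite{KSSS}. It would be interesting to know whether the Erd\H os--McKay conjecture has a comparably short proof.

\begin{thebibliography}{99}
\small

\bibitem{BC} M.~Baksys and X.~Chen, \emph{On number of different sized induced subgraphs of bipartite-Ramsey graphs}, arXiv:2109.08485.

\bibitem{BS07} B.~Bukh and B.~Sudakov, \emph{Induced subgraphs of Ramsey graphs with many distinct degrees}, J. Combin. Theory Ser. B \textbf{97} (2007), 612--619.

\bibitem{Cos13} K.~P.~Costello, \emph{Bilinear and quadratic variants on the Littlewood--Offord problem}, Israel J. Math. \textbf{194} (2013), 359--394.

\bibitem{CTV} K.~P.~Costello, T.~Tao and V.~Vu, \emph{Random symmetric matrices are almost surely nonsingular}, Duke Math. J. \textbf{135} (2006), 395--413.

\bibitem{Erd45} P.~Erd\H os, \emph{On a lemma of Littlewood and Offord}, Bull. Amer. Math. Soc. \textbf{51} (1945), 898--902.

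\bibitem{Erd47} P.~Erd\H os, \emph{Some remarks on the theory of graphs}, Bull. Amer. Math. Soc. \textbf{53} (1947), 292--294.

\bibitem{Erd92} P.~Erd\H os, \emph{Some of my favourite problems in various branches of combinatorics}, Matematiche (Catania) \textbf{47} (1992), 231--240.

\bibitem{ES35} P.~Erd\H os and G.~Szekeres, \emph{A combinatorial problem in geometry}, Compositio Math. \textbf{2} (1935), 463--470.

\bibitem{ES72} P.~Erd\H os and E.~Szemer\'edi, \emph{On a Ramsey type theorem}, Period. Math. Hungar. \textbf{2} (1972), 295--299.

\bibitem{GHNS} B.~Gunby, X.~He, B.~Narayanan and S.~Spiro, \emph{Antichain codes}, arXiv:2212.08406.

\bibitem{Hal77} G.~Hal\'asz, \emph{Estimates for the concentration function of combinatorial number theory and probability}, Period. Math. Hungar. \textbf{8} (1977), 197--211.

\bibitem{KSSS} M.~Kwan, A.~Sah, L.~Sauermann and M.~Sawhney, \emph{Anticoncentration in Ramsey graphs and a proof of the Erd\H os--McKay conjecture}, Forum Math. Pi \textbf{11} (2023), e21; arXiv:2208.02874.

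\bibitem{KSa} M.~Kwan and L.~Sauermann, \emph{An algebraic inverse theorem for the quadratic Littlewood--Offord problem, and an application to Ramsey graphs}, Discrete Anal. (2020), Paper No.~12.

\bibitem{KS} M.~Kwan and B.~Sudakov, \emph{Ramsey graphs induce subgraphs of quadratically many sizes}, Int. Math. Res. Not. (2020), no.~6, 1621--1638; arXiv:1711.02937.

\bibitem{KST} M.~Kwan, B.~Sudakov and T.~Tran, \emph{Anticoncentration for subgraph statistics}, J. Lond. Math. Soc. \textbf{99} (2019), 757--777.

\bibitem{LP} E.~Long and L.~Ploscaru, \emph{A bipartite version of the Erd\H os--McKay conjecture}, arXiv:2207.12874.

\bibitem{NST} B.~Narayanan, J.~Sahasrabudhe and I.~Tomon, \emph{Ramsey graphs induce subgraphs of many different sizes}, Combinatorica \textbf{39} (2019), 215--237.

\bibitem{PR99} H.~J.~Pr\"omel and V.~R\"odl, \emph{Non-Ramsey graphs are $c\log n$-universal}, J. Combin. Theory Ser. A \textbf{88} (1999), 379--384.

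\bibitem{SS65} A.~S\'ark\"ozy and E.~Szemer\'edi, \emph{\"Uber ein Problem von Erd\H os und Moser}, Acta Arith. \textbf{11} (1965), 205--208.

\bibitem{She98} S.~Shelah, \emph{Erd\H os and R\'enyi conjecture}, J. Combin. Theory Ser. A \textbf{82} (1998), 179--185.

\bibitem{Spe28} E.~Sperner, \emph{Ein Satz \"uber Untermengen einer endlichen Menge}, Math. Z. \textbf{27} (1928), 544--548.

\bibitem{TV} T.~Tao and V.~Vu, \emph{Additive Combinatorics}, Cambridge University Press, 2006.

\end{thebibliography}

\end{document}
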